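\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calH}{\mathcal{H}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}

\title{A short proof that the $p$-log-Sobolev inequalities on $\NN$ are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Polaczyk, which settled a question of Mossel, Oleszkiewicz and Sen: for every $p\in(0,1)$, some birth-death chain on $\NN$ satisfies the $q$-log-Sobolev inequality for all $q\in(0,p)$ but not for $q=p$.
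The proof is self-contained.
Its main step is to sum an elementary two-point inequality along the edges of $\NN$.
\end{abstract}
\maketitle
\tableofcontents

\section{Preliminaries}
\subsection{Background}
The $p$-log-Sobolev inequalities, which go back to Gross~\cite{Gross} and Bakry~\cite{Bakry}, form a scale joining the Poincar\'e inequality ($p=0$), the modified log-Sobolev inequality ($p=1$) and the log-Sobolev inequality ($p=2$).
In their work on reverse hypercontractivity, Mossel, Oleszkiewicz and Sen~\cite{MOS} proved that this scale is monotone on $[0,2]$.
On $(1,2]$ its members are all equivalent up to constants, and they asked whether the same happens on some subinterval of $(0,1]$.

To show that it does not, one has to prove a $q$-log-Sobolev inequality for a chain that violates a slightly stronger one.
In particular, the chain violates the modified log-Sobolev inequality, so the curvature criteria for that inequality, such as those of Caputo--Dai Pra--Posta~\cite{CDP} and Johnson~\cite{Johnson}, do not apply.

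Polaczyk~\cite{Pol} found such chains, with Conway--Maxwell--Poisson stationary measures.
His proof is the only earlier one we know of.
It starts from Miclo's criterion~\cite{Miclo} for the Hardy and Poincar\'e inequalities and reduces the problem to non-decreasing functions by the method of Barthe and Roberto~\cite{BR}.
It then cuts $\NN$ into blocks according to the growth of the function and estimates a variational problem on each block in several regimes.
The failure of the stronger inequality is obtained from test functions and a tail bound of Herbst type.

In this note we replace the positive part of that argument by a single inequality for two numbers (Lemma~\ref{L:two-point}), and the negative part by a direct computation.
Several ideas are taken from~\cite{Pol}.
Our measure is Polaczyk's multiplied by a geometric factor, and our test functions are essentially his.
A contracting recursion for pieces of the entropy, obtained by comparing the jumps of the function with the decay of the measure, is also at the core of~\cite[Section~4.1]{Pol}.
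What is new is that, for $\psi(y)=y\log y-y+1$ and a suitably normalized $f$, such a recursion holds for $\psi(f)$ across every single edge, whether or not $f$ is monotone.
The same normalization controls the initial term.
As a result, we need no Hardy or Poincar\'e inequality, no reduction to monotone functions, no blocks and no Herbst argument.

\subsection{General setup}
Consider a Markov chain on a countable set, reversible with respect to a fully supported probability measure $\mu$.
Let $\calE$ be its Dirichlet form, with domain $\calH\subset L_2(\mu)$.
For a positive $f\in L_1(\mu)$, write $\Ent_\mu(f)=\EE_\mu (f\log f)-\EE_\mu f\cdot\log\EE_\mu f$.
Constants are normalized as in~\cite{MOS,Pol}.

\begin{definition}\label{D:pLS}
Let $p\in(0,1)$ and $C>0$.
The inequality $p$-LS($C$) is the statement that
\[
	\Ent_\mu(g^p)\le\frac{Cp^2}{4(p-1)}\calE(g^{p-1},g)
\]
whenever $g>0$ and $g,g^{p-1}\in\calH$.
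The inequality $1$-LS($C$) is the statement that $\Ent_\mu(g)\le\frac C4\calE(g,\log g)$ whenever $g>0$ and $g,\log g\in\calH$.
The \emph{$p$-log-Sobolev inequality} holds if $p$-LS($C$) holds for some $C<\infty$.
\end{definition}

By~\cite[Theorem~1.7]{MOS}, $p$-LS($C$) implies $q$-LS($C$) for $0<q\le p\le1$.
The question raised in~\cite[Section~12]{MOS} concerns the converse.

\begin{problem}\label{Pr:MOS}
Does some set $I\subset(0,1]$ with non-empty interior admit a constant $c(I)$, independent of the chain, such that $q$-LS($C$) implies $p$-LS($c(I)C$) for all $p,q\in I$?
\end{problem}

\section{Main result}
From now on $\mu$ is a probability measure on $\NN=\{0,1,\ldots\}$ with masses $\mu_k>0$.
As in~\cite{Pol}, it is always paired with the birth-death chain with unit birth rates, for which
\[
	\calE(f,g)=\sum_{k\ge1}\mu_{k-1}\bigl(f(k)-f(k-1)\bigr)\bigl(g(k)-g(k-1)\bigr),
	\qquad
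	\calH=\{f\in L_2(\mu):\calE(f,f)<\infty\}.
\]
The substitution $f=g^p$ turns $p$-LS($C$) into
\begin{equation}\label{eq:pLS}
	\Ent_\mu(f)\le\frac C4\calE_p(f),
	\qquad
	\calE_p(f):=\sum_{k\ge1}\mu_{k-1}f(k-1)H_p\Bigl(\frac{f(k)}{f(k-1)}\Bigr),
\end{equation}
where, for $x>0$,
\begin{equation}\label{eq:H}
	H_p(x)=\frac{p^2}{1-p}\bigl(x^{1/p}-1\bigr)\bigl(1-x^{1-1/p}\bigr)\quad(0<p<1),
	\qquad
	H_1(x)=(x-1)\log x.
\end{equation}
Domains will cause no difficulty.
When we prove~\eqref{eq:pLS}, we do so for all positive $f\in L_1(\mu)$, which covers every function allowed by Definition~\ref{D:pLS}.
When we disprove it, we use positive, eventually constant functions, which are all allowed.

Our goal is the following theorem.

\begin{theorem}[{Polaczyk~\cite[Theorem~2.2]{Pol}}]\label{T:main}
Let $p\in(0,1)$.
There is a fully supported probability measure on $\NN$ for which the $q$-log-Sobolev inequality holds for every $q\in(0,p)$ and fails for $q=p$.
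Consequently, the answer to Problem~\ref{Pr:MOS} is negative.
\end{theorem}

The positive part will come from a criterion involving only ratios of masses.

\begin{theorem}\label{T:criterion}
Let $q\in(0,1]$ and $C\ge2$.
Suppose that for every $k\ge1$,
\begin{equation}\label{eq:criterion}
	s_k:=\frac{\mu_{k-1}}{16\mu_k}>1
	\qquad\text{and}\qquad
	\log\frac{\mu_0}{\mu_k}\le CH_q(s_k).
\end{equation}
Then $\mu$ satisfies $q$-LS($C$).
\end{theorem}

Sections~\ref{S:aux}--\ref{S:main} contain the complete proofs of both theorems.
The appendix, which is not used in them, gives short proofs of the general tail conditions of~\cite[Theorem~2.3]{Pol}.

\section{Auxiliary results}\label{S:aux}
\subsection{Two convex functions}
For $q\in(0,1]$ we have $H_q(1)=H_q'(1)=0$ and
\[
	H_q''(x)=\frac{x^{1/q}+x^{1-1/q}}{x^2}
	=2x^{-3/2}\cosh\Bigl(\bigl(\tfrac1q-\tfrac12\bigr)\log x\Bigr)
	\ge H_1''(x)>0.
\]
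This gives the following known facts (cf.~\cite[Theorem~2.1]{MOS} and~\cite[Section~3.4]{Pol}):
\begin{equation}\label{eq:H-facts}
	H_q\ge H_1\ge0\ \text{ on }(0,\infty),
	\qquad
	x\mapsto\frac{H_q(x)}{x-1}\ \text{ is increasing on }(1,\infty).
\end{equation}
For $y>0$, put
\begin{equation}\label{eq:psi}
	\psi(y)=y\log y-y+1=(\log y)^2\int_0^1ty^t\,dt.
\end{equation}
The function $\psi$ is non-negative and convex, $\psi'=\log$, and $\psi\le1$ on $(0,1]$.
For every positive $f\in L_1(\mu)$ we have the standard bound
\begin{equation}\label{eq:ent-psi}
	\Ent_\mu(f)=\EE_\mu\psi(f)-\psi(\EE_\mu f)\le\EE_\mu\psi(f).
\end{equation}

\subsection{A two-point inequality}
\begin{lemma}\label{L:two-point}
Let $q\in(0,1]$, $C\ge2$ and $s>1$.
If $u,v>0$ and $\log v\le CH_q(s)$, then
\[
	\psi(v)\le4s\,\psi(u)+Cs\,uH_q(v/u).
\]
\end{lemma}
\begin{proof}
Put $x=v/u$.
If $x\le s$ and $|\log v|\le2|\log u|$, then $v^t\le su^t$ for $t\in[0,1]$, and~\eqref{eq:psi} gives $\psi(v)\le4s\,\psi(u)$.

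Otherwise we use convexity, in the form $\psi(v)\le\psi(u)+u(x-1)\log v$.
It remains to check that $(x-1)\log v\le CsH_q(x)$.
If $x>s$, then by~\eqref{eq:H-facts},
\[
	(x-1)\log v\le C(x-1)H_q(s)\le C(s-1)H_q(x).
\]
If $|\log v|>2|\log u|$, then $|\log x|\ge|\log v|-|\log u|\ge\frac12|\log v|$, and again by~\eqref{eq:H-facts},
\[
	(x-1)\log v\le2|x-1|\,|\log x|=2H_1(x)\le CH_q(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:criterion}}\label{S:criterion}
Let $f\in L_1(\mu)$ be positive.
The summable sequence $\mu_kf(k)$ attains its maximum at some index $j$.
Both sides of~\eqref{eq:pLS} are homogeneous of degree one, so we may assume that
\[
	\max_{k\ge0}\mu_kf(k)=\mu_jf(j)=\mu_0.
\]
Set $a_k=\mu_k\psi(f(k))$ and $S_n=a_0+\dots+a_n$, and fix $n\ge j$.

First, $a_0\le S_n/2$.
Indeed, if $j=0$, then $f(0)=1$ and $a_0=0$.
If $j\ge1$, then $f(0)\le1$ and $f(j)=\mu_0/\mu_j>16>e^2$, so
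\[
	a_0\le\mu_0\le\mu_0\bigl(\log f(j)-1\bigr)\le a_j.
\]

Second, for $k\ge1$ we have $\log f(k)\le\log(\mu_0/\mu_k)\le CH_q(s_k)$.
Apply Lemma~\ref{L:two-point} with $u=f(k-1)$, $v=f(k)$, $s=s_k$, and multiply by $\mu_k$.
Since $s_k\mu_k=\mu_{k-1}/16$, the result is
\[
	a_k\le\frac14a_{k-1}+\frac C{16}\,\mu_{k-1}f(k-1)H_q\Bigl(\frac{f(k)}{f(k-1)}\Bigr).
\]
Summing over $1\le k\le n$, we get
\[
	\frac12S_n\le S_n-a_0\le\frac14S_n+\frac C{16}\calE_q(f),
\]
that is, $S_n\le\frac C4\calE_q(f)$.
By~\eqref{eq:ent-psi}, $\Ent_\mu(f)\le\lim_nS_n\le\frac C4\calE_q(f)$.
\qed

\section{Proof of Theorem~\ref{T:main}}\label{S:main}
Let $\mu$ be the probability measure with
\[
	\mu_k=\frac{\mu_0}{32^k(k!)^p},\qquad k\in\NN.
\]

Fix $q\in(0,p)$.
For $k\ge1$ we have $s_k=2k^p>1$ and $\log(\mu_0/\mu_k)\le k\log(32k)$.
By~\eqref{eq:H}, the numbers $H_q(s_k)$ are positive and asymptotic to a positive multiple of $k^{p/q}$.
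As $p/q>1$, condition~\eqref{eq:criterion} holds for large enough $C$, and Theorem~\ref{T:criterion} gives the $q$-log-Sobolev inequality.

For the exponent $p$, consider $f_n(k)=1/\mu_{\min(k,n)}$.
Then $f_n\ge1$ and $\EE_\mu f_n=n+\sum_{k\ge n}\mu_k/\mu_n\le n+2$.
Since $\log(1/\mu_k)\ge p\log k!\sim pk\log k$, we obtain
\[
	\Ent_\mu(f_n)
	\ge\sum_{k=1}^n\log\frac1{\mu_k}-(n+2)\log(n+2)
	\ge\Bigl(\frac p2-o(1)\Bigr)n^2\log n.
\]
On the other hand, $H_p(x)\le\frac{p^2}{1-p}x^{1/p}$ for $x\ge1$, so
\[
	\calE_p(f_n)=\sum_{k=1}^nH_p(32k^p)\le\frac{32^{1/p}p^2}{1-p}\,n^2.
\]
Hence $\Ent_\mu(f_n)/\calE_p(f_n)\to\infty$, and the $p$-log-Sobolev inequality fails.

Finally, any $I\subset(0,1]$ with non-empty interior contains two points $q<p<1$, and the measure above shows that no constant $c(I)$ exists.
\qed

\begin{remark}
Finite state spaces, which are the setting of~\cite{MOS}, require no extra work.
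The proof of Theorem~\ref{T:criterion} applies unchanged on $\{0,\ldots,n\}$, and conditioning $\mu$ on this set preserves the ratios in~\eqref{eq:criterion}.
So for each $q<p$ the conditioned measures satisfy $q$-LS($C$) with $C$ independent of $n$, while the computation above shows that their $p$-log-Sobolev constants are at least of order $\log n$.
\end{remark}

\appendix
\section{General tail conditions}
In~\cite{Pol}, Theorem~\ref{T:main} is deduced from the following result.
Part~(i) is stated there under the additional assumption that $\mu$ satisfies the Poincar\'e inequality, which we do not need.
Write $T_n=\sum_{k\ge n}\mu_k$.

\begin{theorem}[{cf.~\cite[Theorem~2.3]{Pol}}]
Let $p\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\sup_{n\ge1}\log(2/T_n)/H_p(T_{n-1}/T_n)<\infty$, then the $p$-log-Sobolev inequality holds for $\mu$.
\item[(ii)] If there are integers $0\le\tau_0<\tau_1<\ldots$ such that, with $t_k=T_{\tau_k}$,
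\[
	\beta_k:=\frac{t_{k-1}}{T_{\tau_k-1}}\cdot\frac{\log(2/t_k)}{H_p(t_{k-1}/t_k)}\longrightarrow\infty,
\]
then the $p$-log-Sobolev inequality fails for $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Sufficient condition}
Since $T_n\to0$, the assumption of~(i) forces $T_{n-1}/T_n\to\infty$.
Hence $\mu_n\sim T_n$, and the ratios defined in~\eqref{eq:criterion} satisfy $s_n\sim T_{n-1}/(16T_n)\to\infty$.
By~\eqref{eq:H}, $H_p(s_n)\sim16^{-1/p}H_p(T_{n-1}/T_n)$, and therefore $\log(1/\mu_n)=O(H_p(s_n))$ as $n\to\infty$.

Choose $N$ such that $s_n\ge2$ for $n>N$.
Let $\nu$ be the probability measure obtained by normalizing the weights equal to $32^{N-k}\mu_N$ for $k\le N$ and to $\mu_k$ for $k>N$.
Then $A^{-1}\nu\le\mu\le A\nu$ for some $A<\infty$.
The ratio $\nu_{k-1}/(16\nu_k)$ equals $2$ for $k\le N$ and $s_k$ for $k>N$, so by Theorem~\ref{T:criterion}, $\nu$ satisfies $p$-LS($C$) for some $C$.
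We return to $\mu$ by the perturbation argument of Holley and Stroock~\cite{HS}.
If $f>0$ is normalized by $\EE_\nu f=1$, then~\eqref{eq:ent-psi} gives
\[
	\Ent_\mu(f)\le\EE_\mu\psi(f)\le A\EE_\nu\psi(f)=A\Ent_\nu(f)
	\le\frac{AC}4\calE_p^\nu(f)\le\frac{A^2C}4\calE_p(f),
\]
where $\calE_p^\nu$ is the energy in~\eqref{eq:pLS} with $\nu$ in place of $\mu$.
\qed

\subsection{Necessary condition}
Suppose that $\beta_k\to\infty$ and that $p$-LS($C$) holds.
Taking $f=1+\mathbf 1_{[n,\infty)}$ in~\eqref{eq:pLS} and using $\log(1+T_n)\le T_n$, we get
\[
	(2\log2-1-T_n)T_n\le\frac C4H_p(2)\mu_{n-1},\qquad n\ge1.
\]
Thus $T_n=O(\mu_{n-1})$, so there is $c\in(0,1)$ with $\mu_n\ge cT_n$ for all $n\ge0$.
In particular, $T_n\le(1-c)^n\le e^{-cn}$, and
\[
	L_n:=\sum_{k=1}^n\log(1/t_k)\ge cn^2/2.
\]
We may assume that $\tau_0=0$, as this changes only $\beta_1$.
Following~\cite[Section~4.2]{Pol}, let $f_n$ equal $1/t_k$ on $[\tau_k,\tau_{k+1})$ for $0\le k<n$, and $1/t_n$ on $[\tau_n,\infty)$.
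Each of these $n+1$ intervals contributes between $c$ and $1$ to $\EE_\mu f_n$, so
\[
	\Ent_\mu(f_n)\ge cL_n-(n+1)\log(n+1)=(c-o(1))L_n.
\]
This contradicts~\eqref{eq:pLS}, because
\[
	\calE_p(f_n)=\sum_{k=1}^n\frac{\mu_{\tau_k-1}}{t_{k-1}}H_p\Bigl(\frac{t_{k-1}}{t_k}\Bigr)
	\le\sum_{k=1}^n\frac{\log(2/t_k)}{\beta_k}=o(L_n).
\]
Part~(ii) follows.
\qed

\end{document}
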